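# Lee-Yang zeros and absence of phase transitions in Ising systems built from nonsymmetric units

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Ising systems whose sites are grouped into units, no site lying in more than two. Lebowitz, Ruelle and Speer kept the Lee-Yang zeros away from the positive real axis for certain unit energies which are functions of the number of up spins, and this has since been done for all convex functions of that number. Here we drop the assumption that the energy of a unit is symmetric in its spins. We consider lattices whose units fall into two alternating classes, such as the kagome, pyrochlore and checkerboard lattices. For these we give a condition on single units which excludes the zeros from a wedge about the positive real axis, in an arbitrary site-dependent field. The condition holds at every temperature for all M♮-convex energies. Among repulsive energies this class cannot be enlarged: every other one produces a first order transition on some such lattice. At zero temperature we find that gases with matroid constraints have no phase transition. Finally we show that, in contrast with the symmetric case, the criterion fails on trees and on lattices with odd cycles of units.

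## 1. Introduction

Let $\Lambda$ be a finite set of sites carrying Ising spins. We identify a configuration with the set $S\subset\Lambda$ of up spins, or particles, and write $\eta_i$ for the indicator of $i\in S$. If $U$ is the internal energy and $z_i=e^{2\beta h_i}$ the fugacity at $i$, the partition function is
$$Z_\Lambda(z,\beta)=\sum_{S\subset\Lambda}z^S e^{-\beta U(S)},\qquad z^S=\prod_{i\in S}z_i. \tag{1.1}$$
For a uniform fugacity its zeros are the Lee-Yang zeros. If a neighborhood of a positive fugacity remains free of them as $\Lambda$ grows, the limiting pressure is analytic there [1]. The classical cases in which they can be located are ferromagnets, where they lie on the unit circle [2], and monomer-dimer systems, where they are negative [3].

Lebowitz, Ruelle and Speer [4] studied systems made of *units*, with each site in at most two units. They assumed that the energy of a unit is symmetric, that is, a function $F$ of the number of particles in it. They proved that if the zeros for each unit lie within an angle $\phi<\pi/2$ of the negative axis, then those of $Z_\Lambda$ lie within $2\phi$ of it; see also Wagner [5]. They verified the hypothesis at all temperatures for convex quadratic $F$. They also verified it at low temperature for convex $F$ whose linear pieces have length at most three, or four at an end.

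More recently Shao and Shi [6], using a coupling of Chen and Gu [7], obtained a zero-free neighborhood of the positive axis for every convex $F$, at every temperature and on all graphs of bounded degree. Both approaches use the symmetry of the units: the first through Grace's theorem, the second because it must not matter at which site of a unit two configurations differ.

In this paper the unit energies are arbitrary. We assume instead that the units can be divided into two classes, with units of the same class disjoint, and that the volume of balls grows subexponentially. The checkerboard, ladder, pyrochlore and kagome (with triangular units) of [4] are of this kind. We prove the following.

- If certain matrices attached to single units are positive definite, the zeros avoid a wedge which depends neither on the volume nor on the real fields (Theorem 2.1).
- This holds at all temperatures when the unit energies are M♮-convex in the sense of discrete convex analysis [8] (Theorem 3.1). The convex functions $F$ are just the symmetric members of this class.
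- Any other repulsive energy leads to a first order transition in some periodic system of this kind (Theorem 3.3). Thus we determine exactly which repulsive units exclude phase transitions.
- Gases of hard objects defined by matroids have no phase transition at any fugacity (Theorem 4.1).
- Neither geometric assumption can be removed from Theorem 2.1 (Section 5). In particular, no argument valid on all graphs of bounded degree, as those of [4,6] are, can prove Theorem 3.1.

The proof of Theorem 2.1 goes through a spectral gap, and we borrow its two main ideas. The gap comes from the Bochner method of [9], in the form which Chen and Liu [10] developed for a product of two weights in order to count common bases of matroids. The passage from a gap to mixing, and from mixing to the absence of zeros, goes back to Stroock and Zegarlinski [11] and Dobrushin and Shlosman [12]. For continuum gases a similar route is taken in [13,14]. We give both steps in full, since we need them uniformly in the fields and in the presence of hard constraints.

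## 2. Bipartite systems with a wedge free of Lee-Yang zeros

Let $\Lambda_\alpha$ be the set of sites of unit $\alpha$, and let
$$U(S)=\sum_\alpha U_\alpha(S\cap\Lambda_\alpha),$$
where $U_\alpha$ is any real function on the subsets of $\Lambda_\alpha$. The system is *bipartite* if the units form two classes $A$ and $B$, each consisting of disjoint sets. By adding one-site units of zero energy we may suppose that each class covers $\Lambda$. We write $U_A$ and $U_B$ for the total energies of the two classes.

Two sites are neighbors if they share a unit, and dist is the resulting graph distance. The system has *growth* $v$ if every ball of radius $r$ contains at most $v(r)$ sites. We call $v$ *subexponential* if $r^{-1}\log v(r)\to0$. Every $\mathbb Z^d$-periodic system with finite units and finitely many sites per cell has such a growth function. We put $m=v(1)$, so that no unit has more than $m$ sites.

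For $S\subset\Lambda_\alpha$ and distinct $i,j\in\Lambda_\alpha\setminus S$, the interaction of $i$ and $j$ in the presence of $S$ is
$$J_{ij}(S)=U_\alpha(S+i+j)-U_\alpha(S+i)-U_\alpha(S+j)+U_\alpha(S). \tag{2.1}$$
Define symmetric matrices $M^+_\alpha(S)$, indexed by $\Lambda_\alpha\setminus S$, and $M^-_\alpha(S)$, indexed by $S$. Their diagonal entries are 1, and their other entries are
$$M^+_\alpha(S)_{ij}=1-e^{-\beta J_{ij}(S)},\qquad M^-_\alpha(S)_{ij}=1-e^{-\beta J_{ij}(S-i-j)}. \tag{2.2}$$
One-body terms in $U_\alpha$ do not affect these matrices. We write $M\ge\kappa$ if all eigenvalues of $M$ are at least $\kappa$.

**Theorem 2.1:** *Let $v$ be subexponential and let $\kappa,b>0$. There is a $\theta=\theta(v,\kappa,b)>0$ with the following property. Suppose that a bipartite system of growth $v$ satisfies $\beta|U_\alpha|\le b$ for all $\alpha$, and that for all $S\subset\Lambda_\alpha$*
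$$M^+_\alpha(S)\ge\kappa\quad(\alpha\in A),\qquad M^-_\alpha(S)\ge\kappa\quad(\alpha\in B). \tag{2.3}$$
*Then $Z_\Lambda(z,\beta')\ne0$ for all complex $z_i$ and $\beta'$ with*
$$z_i\ne0,\qquad |\arg z_i|\le\theta,\qquad |\beta'-\beta|\le\theta\beta .$$

Fixing some spins replaces the matrices (2.2) by principal submatrices, so the theorem holds with any boundary condition. For a periodic system satisfying (2.3), the argument of [1] then shows that the pressure is jointly analytic in the temperature and the field, at the given $\beta$ and every real $h$.

**Example 2.2:** For pair interactions, $U_\alpha=\sum_{i<j}J_{ij}\eta_i\eta_j$, all the matrices (2.2) are principal submatrices of $M^+_\alpha(\emptyset)$. On the kagome lattice take the up and down triangles as $A$ and $B$, with three couplings $J_{ij}\ge0$, and put $t_{ij}=1-e^{-\beta J_{ij}}$. Then (2.3) holds for some $\kappa>0$ exactly when
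$$t_{12}^2+t_{13}^2+t_{23}^2<1+2t_{12}t_{13}t_{23}.$$
If the two weakest couplings are equal, this is true for all $\beta$.

### 2.1 Proof of Theorem 2.1

Write $\nabla_if(S)=f(S\triangle i)-f(S)$. Suppose that the flip rates $c_i(S)\ge0$ satisfy detailed balance for a probability measure $\mu$, and set
$$Lf=\sum_ic_i\nabla_if,\qquad \mathcal E(f,g)=-\mu(g\,Lf)=\tfrac12\sum_i\mu(c_i\nabla_if\,\nabla_ig).$$
The dynamics has *gap* at least $\gamma$ if $\gamma\operatorname{Var}_\mu f\le\mathcal E(f,f)$ for all $f$. When all rates are positive, this follows from $\mu((Lf)^2)\ge\gamma\,\mathcal E(f,f)$, as one sees by taking $f$ to be an eigenfunction.

The first lemma is the Bochner inequality of [9,10], written for our systems.

**Lemma 2.3:** *Let $w_A(S)=p^Se^{-\beta U_A(S)}$ and $w_B(S)=q^Se^{-\beta U_B(S)}$, with all $p_i,q_i>0$, and let $\mu=w_Aw_B/Z$ be the corresponding probability measure. The rates*
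$$c_i(S)=\frac{w_A(S+i)}{w_A(S)}\quad(i\notin S),\qquad c_i(S)=\frac{w_B(S-i)}{w_B(S)}\quad(i\in S) \tag{2.4}$$
*satisfy detailed balance for $\mu$. With $u_i=c_i\nabla_if$,*
$$\mu\big((Lf)^2\big)\ge\mu\Big(\sum_{\alpha\in A}\langle u,M^+_\alpha u\rangle+\sum_{\alpha\in B}\langle u,M^-_\alpha u\rangle\Big). \tag{2.5}$$
*Here each matrix is evaluated at $S\cap\Lambda_\alpha$, and $u$ is restricted to its index set.*

*Proof:* For $i\notin S$, both $\mu(S)c_i(S)$ and $\mu(S+i)c_i(S+i)$ equal $w_A(S+i)w_B(S)/Z$. This is detailed balance.

The left side of (2.5) is $\sum_{i,j}\mu(u_iu_j)$, and the terms with $i=j$ are the same on both sides. Fix $i\ne j$ and a set $T$ containing neither, and let $R=w_A(T+i+j)w_B(T)/Z$. By (2.4),
$$\mu(S)c_i(S)c_j(S)=\begin{cases}Re^{\beta J^A_{ij}(T)},&S=T,\\ R,&S=T+i\text{ or }T+j,\\ Re^{\beta J^B_{ij}(T)},&S=T+i+j.\end{cases}$$
Here $J^A$ and $J^B$ are the second differences (2.1) of $U_A$ and $U_B$. Each vanishes unless $i$ and $j$ share a unit of that class.

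Subtracting $R$ from each of these four coefficients gives exactly the coefficients of $\nabla_if\,\nabla_jf$ on the right of (2.5). The amount subtracted is $R$ times the sum of $\nabla_if\,\nabla_jf$ over the four configurations. It equals
$$R\,\big[f(T+i+j)-f(T+i)-f(T+j)+f(T)\big]^2\ge0.\qquad∎$$

In the second lemma we permit hard constraints, for use in Section 4. Let $W(S)=\prod_\alpha W_\alpha(S\cap\Lambda_\alpha)$ with $W_\alpha\ge0$, and call $S$ *allowed* if $W(S)>0$. We assume that $\emptyset$, and every subset of an allowed set, is allowed. For $D\subset\Lambda$ and allowed $\tau\subset\Lambda\setminus D$, let $\mu_D^\tau$ be the probability measure on sets $S\subset D$ proportional to $W(S\cup\tau)$. A function is *local at* $x$ if it depends only on sites within distance 1 of $x$.

**Lemma 2.4:** *Let the system have subexponential growth $v$, and let $K\ge1$, $\gamma>0$. Suppose that for all $D$ and $\tau$:*

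*(a) $\mu_D^\tau$ satisfies detailed balance for rates $c_i\in[0,K]$, $i\in D$, with $c_i$ local at $i$, and the gap is at least $\gamma$;*

*(b) if $x\notin D\cup\tau$ and $\tau+x$ is allowed, then $\mu_D^{\tau+x}=g\,\mu_D^\tau$, where $g$ is local at $x$ and $0\le g\le K$.*

*Then there is an $\epsilon=\epsilon(v,K,\gamma)>0$ such that $\sum_SW(S)e^{V(S)}\ne0$ whenever $V(S)=\sum_\alpha V_\alpha(S\cap\Lambda_\alpha)$, with $V_\alpha$ complex and $|V_\alpha|\le\epsilon$.*

*Proof: Step 1: correlations decay.* Let $g$ and $h$ take values in $[0,K]$ and be local at $x$ and $y$, with $\operatorname{dist}(x,y)=r$. We claim that under every $\mu_D^\tau$,
$$|\operatorname{Cov}(g,h)|\le Ce^{-cr}, \tag{2.6}$$
with $C,c>0$ depending only on $m,K,\gamma$.

Let $P_t=e^{tL}$ and $\delta_i(f)=\|\nabla_if\|_\infty$. Let $\Pi$ be either of the two operators which fix the spin at $i$ in the argument of a function. Then
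$$\Pi Lf-L\Pi f=\Pi(c_i\nabla_if)+\sum_{j\ne i}(\Pi c_j-c_j)\,\Pi\nabla_jf,$$
and this is bounded by $K\sum_{\operatorname{dist}(i,j)\le1}\delta_j(f)$. Apply Duhamel's formula to the difference of the two functions $\Pi P_tg$. Since $P_t$ contracts the supremum norm,
$$\delta_i(P_tg)\le\delta_i(g)+2K\int_0^t\sum_{\operatorname{dist}(i,j)\le1}\delta_j(P_sg)\,ds.$$
Iterating gives
$$\delta_i(P_tg)\le K\sum_{k\ge\operatorname{dist}(i,x)-1}\frac{(2Kmt)^k}{k!}\le K\exp\big(2eKmt+1-\operatorname{dist}(i,x)\big).$$
Now $\operatorname{Cov}(g,h)=\operatorname{Cov}(P_tg,h)+\int_0^t\mathcal E(P_sg,h)\,ds$, and only sites within distance 1 of $y$ contribute to the integrand. Hence
$$|\operatorname{Cov}(g,h)|\le K^2e^{-\gamma t}+tmK^3e^{2eKmt+2-r}.$$
The choice $t=r/(4eKm)$ proves (2.6).

*Step 2: a distant shell hardly feels one spin.* Since $v$ is subexponential, we can fix $r\ge2$ with $20\,Cv(r)^2e^{-cr}\le1$. Put $\delta=1/(10v(r))$.

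Take $x$ and $g$ as in (b), and let $Y=\{y\in D:\operatorname{dist}(x,y)=r\}$. Let $\nu$ and $\nu'$ be the laws of $S\cap Y$ under $\mu_D^\tau$ and $\mu_D^{\tau+x}$. Then $\nu'=G\nu$, where $G(\sigma)=\mu_{D\setminus Y}^{\tau\cup\sigma}(g)$.

If $y\in Y\setminus\sigma$ and $\tau\cup\sigma+y$ is allowed, then by (b) the difference $G(\sigma+y)-G(\sigma)$ is the covariance of $g$ with a density local at $y$. Thus (2.6) gives $|G(\sigma)-G(\emptyset)|\le Cv(r)e^{-cr}$ on the support of $\nu$. As $\nu(G)=1$,
$$\sum_\sigma|\nu'(\sigma)-\nu(\sigma)|\le2Cv(r)e^{-cr}\le\delta. \tag{2.7}$$

*Step 3: induction on the volume* (compare [6,12]). Let $\Phi_D(\tau)$ be the mean of $e^{V(S\cup\tau)}$ under $\mu_D^\tau$. We show by induction on $|D|$ that, for allowed boundary conditions,
$$\Phi_D(\tau)\ne0,\qquad\Big|\frac{\Phi_D(\tau+x)}{\Phi_D(\tau)}-1\Big|\le\delta. \tag{2.8}$$

The first assertion is clear for $D=\emptyset$. If $y\in D$, then $\Phi_D(\tau)$ is a convex combination of $\Phi_{D-y}(\tau)$ and, when $\tau+y$ is allowed, $\Phi_{D-y}(\tau+y)$. It is nonzero by (2.8) for $D-y$.

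For the second assertion, fix the configuration $\sigma$ on $Y$. The sites of $D$ at distance less than $r$ from $x$ are then independent of those at distance more than $r$. The law of the latter does not depend on the spin at $x$. Split $V$ into the sum over the at most $2v(r)$ units which contain a site at distance less than $r$ from $x$, and the rest. Then $\Phi_{D\setminus Y}$ is a product of two factors. The first is within $e^{2v(r)\epsilon}-1$ of 1, and the second does not depend on the spin at $x$. So if $\epsilon$ is small in terms of $v(r)$, we have on the support of $\nu'$
$$\Phi_{D\setminus Y}(\tau\cup\sigma+x)=\Phi_{D\setminus Y}(\tau\cup\sigma)\,(1+\xi(\sigma)),\qquad|\xi|\le\delta/4.$$

If $Y$ is empty, this proves (2.8). Otherwise the induction hypothesis applies to $D\setminus Y$. It shows that $H(\sigma)=\Phi_{D\setminus Y}(\tau\cup\sigma)/\Phi_{D\setminus Y}(\tau)$ satisfies
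$$|H-1|\le(1+\delta)^{v(r)}-1\le\tfrac19 .$$
Using (2.7),
$$\Big|\frac{\Phi_D(\tau+x)}{\Phi_D(\tau)}-1\Big|=\frac{|(\nu'-\nu)(H-1)+\nu'(H\xi)|}{|\nu(H)|}\le\frac98\Big(\frac\delta9+\frac{10}9\cdot\frac\delta4\Big)<\delta.$$
This completes the induction. The case $D=\Lambda$ is the lemma. ∎

*Proof of Theorem 2.1:* Let $W(S)=|z^S|e^{-\beta U(S)}$. For each $\mu_D^\tau$ use the rates (2.4), dividing the fugacities between the two classes as
$$p_i=\min(|z_i|,1),\qquad q_i=\max(|z_i|,1).$$
Whatever the $|z_i|$ are, all rates are then at most $e^{2b}$, while $c_i(S)+c_i(S+i)\ge e^{-2b}$ for $i\notin S$. By (2.3), (2.5) and detailed balance,
$$\mu\big((Lf)^2\big)\ge\kappa\sum_{S,\ i\notin S}\mu(S)c_i(S)\,[c_i(S)+c_i(S+i)]\,(\nabla_if(S))^2\ge\kappa e^{-2b}\,\mathcal E(f,f).$$
So (a) holds with $\gamma=\kappa e^{-2b}$. Adding a particle at $x$ changes $\beta U$ by a function which is local at $x$ and bounded by $4b$. So (b) holds with $K=e^{8b}$.

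Finally take $V_\alpha=-(\beta'-\beta)U_\alpha$, and for $\alpha\in A$ add the term $\sqrt{-1}\sum_{j\in\Lambda_\alpha}\eta_j\arg z_j$. Then $\sum_SWe^V=Z_\Lambda(z,\beta')$ and $|V_\alpha|\le\theta(b+m)$. We may take $\theta=\epsilon/(b+m)$. ∎

## 3. The energy of a single unit

We now ask which unit energies exclude a phase transition at all temperatures. Call $U_\alpha$ *repulsive* if $J_{ij}(S)\ge0$ for all $i,j,S$. Call it *convex* if in addition
$$J_{ij}(S)\ge\min\{J_{ik}(S),J_{jk}(S)\}\qquad\text{for distinct }i,j,k\notin S. \tag{3.1}$$
In words, among any three empty sites the two weakest interactions are equal. This is the local form of M♮-convexity, and it says that $-U_\alpha$ has the gross substitutes property of economics [15,16]. We shall use only the definition.

### 3.1 Convex energies

**Theorem 3.1:** *Consider a bipartite system of subexponential growth $v$ whose unit energies are convex and satisfy $|U_\alpha|\le u$. For every $\beta>0$ the conclusion of Theorem 2.1 holds, with $\theta$ depending only on $v$ and $\beta u$. In particular, a periodic bipartite system of convex units has an analytic pressure at all temperatures and fields.*

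*Proof:* We show that $M^\pm_\alpha(S)\ge e^{-4\beta u}$; compare the treatment of M-convex functions in [17]. By (3.1) the matrix $M=M^+_\alpha(S)$ satisfies
$$M_{ij}\ge\min\{M_{ik},M_{jk}\}.$$
So does $M^-_\alpha(S)$. Indeed, for $T=S-i-j-k$ the third difference $J_{ij}(T+k)-J_{ij}(T)$ is symmetric in $i,j,k$. Hence the three numbers $J_{ij}(T+k)$, $J_{ik}(T+j)$, $J_{jk}(T+i)$ are a common shift of those in (3.1) at $T$.

In both cases $0\le M_{ij}\le1-e^{-4\beta u}$ for $i\ne j$. For $0\le t<1$, the relation $M_{ij}>t$ is an equivalence relation, so its indicator matrix $E_t$ is positive semidefinite. For $t\ge1-e^{-4\beta u}$ it is the identity. Therefore $M=\int_0^1E_t\,dt\ge e^{-4\beta u}$, and Theorem 2.1 applies. ∎

**Example 3.2:** (a) If $U_\alpha(S)=F(|S|)$, then $J_{ij}(S)$ does not depend on $i$ and $j$. So $U_\alpha$ is convex exactly when $F$ is. This is the case treated in [4,6].

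(b) Let $U_\alpha(S)=\sum_XF_X(|S\cap X|)$, where each $F_X$ is convex and any two of the sets $X$ are nested or disjoint. Then $J_{ij}(S)$ is a sum of nonnegative terms, one for each $X$ containing $i$ and $j$. The sets containing $k$ form a chain, so either all those containing $i,k$ also contain $j$, or all those containing $j,k$ also contain $i$. This gives (3.1).

For instance, put the spins on the bonds of $\mathbb Z^d$, with one unit at each vertex. The energy of a vertex may be any convex function of the number of occupied bonds there, plus any convex functions of the numbers occupied along the separate axes.

(c) For any matroid on $\Lambda_\alpha$, the energy $|S|-\operatorname{rank}S$ is convex. Here $J_{ij}(S)$ is 1 if $i$ and $j$ become parallel when $S$ is contracted, and 0 otherwise, and being parallel is transitive.

### 3.2 Repulsive energies which are not convex

The next result is a converse to Theorem 3.1. It resembles the theorem of Gul and Stacchetti [18] that gross substitutes form a maximal class of valuations for which market equilibria exist.

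**Theorem 3.3:** *Let $U_0$ be a repulsive unit energy which is not convex. There is a $\mathbb Z^2$-periodic bipartite system, made of copies of $U_0$, antiferromagnetic pairs and single sites, with periodic one-body terms, which has a first order transition in the uniform field for every sufficiently large $\beta$. Its Lee-Yang zeros therefore approach the positive real axis.*

*Proof:* Choose a set $T$ and sites $1,2,3\notin T$ at which (3.1) fails. Write $J_{ij}=J_{ij}(T)$, and choose $t$ with
$$0\le J_{12}<t<\min\{J_{13},J_{23}\}.$$
Consider the energies of the configurations $T\cup X$ with $X\subset\{1,2,3\}$. By adding a constant and one-body terms we make them zero for $|X|\le1$. They are then $J_{ij}$ for $X=\{i,j\}$. For $X=\{1,2,3\}$ the energy is $J_{13}+J_{23}+J_{12}(T+3)\ge J_{13}+J_{23}$.

Now add $(2t-J_{12})(1-\eta_3)-t(\eta_1+\eta_2)$. The energy becomes zero for $X=\{3\}$ and $X=\{1,2\}$, and positive for the other six sets. Large one-body terms at the remaining sites make it positive for all configurations not of the form $T\cup X$. The unit now has exactly two ground states. We label them by $s\in\{0,1\}$, with $\eta_3=s$ and $\eta_1=\eta_2=1-s$.

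As class $A$ take three copies $P_n,Q_n,R_n$ of this unit for each $n\in\mathbb Z^2$. As class $B$ take antiferromagnetic pairs, with energy $(\eta+\eta'-1)^2$, joining

- site 2 of $P_n$ to site 2 of $Q_{n+e_1}$,
- site 3 of $P_n$ to site 3 of $Q_{n+e_2}$,
- site 1 of $P_n$ to site 1 of $R_n$,
- site 3 of $R_n$ to site 1 of $Q_n$,

together with all remaining sites as one-site units.

Every term of the Hamiltonian is nonnegative. All of them vanish exactly when every $P_n$ has the same label $s$ and every $Q_n$ and $R_n$ has label $1-s$. The same holds locally: if all terms near a block of cells vanish, the configuration agrees on the block with one of these two. So there are exactly two periodic ground states, and the Peierls condition holds. They contain $3|T|+4+s$ particles per cell, so a uniform field lifts the degeneracy.

Under these hypotheses the Pirogov-Sinai theorem [19, Chapter 2] gives, for all large $\beta$, a field $h(\beta)$ at which two periodic Gibbs states coexist. They tend to the two ground states as $\beta\to\infty$, so their densities differ. The pressure is therefore not differentiable at $h(\beta)$, and by [1] the zeros accumulate at $e^{2\beta h(\beta)}$. ∎

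## 4. Zero temperature and gases of hard objects

Give each unit a matroid, and the energy of Example 3.2(c). As $\beta\to\infty$ at fixed fugacities $y_i$, the partition function tends to
$$Q_\Lambda(y)=\sum_{S\text{ allowed}}y^S,$$
where $S$ is allowed if every $S\cap\Lambda_\alpha$ is independent.

Regard the units as the vertices of a graph and the sites as its edges. Uniform matroids then give the graph-counting polynomials of [4] with an upper bound on the degrees, and those of rank one give the monomer-dimer system. The angle in Theorem 3.1 depends on $\beta$, so the limit needs a separate argument.

**Theorem 4.1:** *Let $v$ be subexponential and let $\lambda\ge1$. There is a $\theta=\theta(v,\lambda)>0$ such that, for every bipartite system of growth $v$ and every choice of matroids, $Q_\Lambda(y)\ne0$ whenever $0<|y_i|\le\lambda$ and $|\arg y_i|\le\theta$ for all $i$.*

*Proof:* We check the hypotheses of Lemma 2.4 with $W(S)=|y^S|$ on allowed sets and $W=0$ elsewhere. The phases are then treated as in Theorem 2.1.

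In (b), $g$ is the normalized indicator of the event that $x$ can be added. This event contains the event that all neighbors of $x$ in $D$ are empty, whose probability is at least $(1+\lambda)^{-m}$. So $g\le(1+\lambda)^m$.

For (a), remove particles at rate 1. Add a particle at $i$ at rate $|y_i|$ when both units containing $i$ permit it. The Dirichlet form is
$$\mathcal E_0(f)=\sum_S\mu(S)\sum_{j\in S}\big(f(S)-f(S-j)\big)^2.$$
Conditioning replaces the matroids by minors, so it is enough to bound the gap when $D=\Lambda$.

Apply Lemma 2.3 at finite $\beta$, with $p_i=|y_i|$ and $q_i=1$. For $i\in S$, the rate (2.4) is $e^\beta$ if $S$ contains a circuit through $i$ in the $B$ unit of $i$, and is 1 otherwise. In the second case row $i$ of $M^-_\alpha$ vanishes off the diagonal. On the remaining indices $M^-_\alpha\ge e^{-\beta}$, by the proof of Theorem 3.1 and the bound $J_{ij}\le1$. Thus $M^-_\alpha-\operatorname{diag}(1/c_i)$ is positive semidefinite. Since $M^+_\alpha\ge0$, (2.5) shows that the gap of the dynamics (2.4) is at least 1 for every $\beta$.

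Letting $\beta\to\infty$, we get for any function $f$ on all subsets of $\Lambda$
$$\operatorname{Var}_\mu f\le\sum_{S,i}\mu(S)\,|y_i|\,\big(f(S+i)-f(S)\big)^2. \tag{4.1}$$
The sum is over allowed $S$ and those $i\notin S$ for which $S+i$ is independent in the $A$ units. The terms with $S+i$ allowed add up to $\mathcal E_0(f)$.

In any other term, $S+i$ contains a unique circuit $C$ of a $B$ unit, and $i\in C$. The values of $f$ on forbidden sets affect neither $\operatorname{Var}_\mu f$ nor $\mathcal E_0(f)$, so we may set $f(S+i)=f((S+i)\setminus C)=f(S\setminus C)$. We pass from $S$ to $S\setminus C$ by at most $m$ removals $S'\to S'-j$, and at each of them $\mu(S)\le\lambda^m\mu(S')$. A given removal arises from at most $m2^m$ pairs $(S,i)$, since $i$ and $S\setminus S'$ lie in the $B$ unit of $j$. The Cauchy-Schwarz inequality and (4.1) now give
$$\operatorname{Var}_\mu f\le\big(1+m^22^m\lambda^{m+1}\big)\,\mathcal E_0(f).\qquad∎$$

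## 5. Trees and odd cycles

For symmetric convex units the geometry plays no role [6]. We show here that without symmetry it does.

### 5.1 Exponential growth

**Theorem 5.1:** *There are a $\beta<\infty$, a finite list of convex unit energies, and a sequence of finite bipartite systems built from them whose Lee-Yang zeros accumulate at $z=1$.*

*Proof:* Seymour and Welsh [20] found a matroid with two elements $e,f$ which are strictly positively correlated in a uniformly random basis. Let $k$ be its rank. The energy $|S|+k-2\operatorname{rank}S$ is convex, and its ground states are the bases. Let $\nu$ be its Gibbs measure, and put
$$\psi_j=\nu(\eta_j\mid\eta_e=1)-\nu(\eta_j\mid\eta_e=0),\qquad j\ne e.$$
At $\beta=\infty$ we have $\sum_j\psi_j=-1$ and $\psi_f>0$. We can therefore fix a finite $\beta$ at which $s=\sum_j|\psi_j|>1$. Adding a constant and a one-body term at $e$ gives a convex unit whose Boltzmann weight is the conditional probability $\nu(\,\cdot\mid\eta_e)$.

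Build a tree of depth $r$ from copies of this unit. The root $o$ is site $e$ of the first copy. Every site other than $e$ in a copy of one generation is site $e$ of a copy in the next. The parity of the generation makes the system bipartite.

At $z=1$ the measure is a Markov chain on the tree. So the change $\Psi_y$ in the mean of $\eta_y$, when $\eta_o$ goes from 0 to 1, is the product of the $\psi_j$ along the path from $o$ to $y$. The sum of $|\Psi_y|$ over the leaves is $s^r$. Hence some set $Y$ of leaves has $|\sum_{y\in Y}\Psi_y|\ge s^r/2$.

Form a second system by joining each $y\in Y$ to a new site $y'$ through an antiferromagnetic pair, with weight $2/3$ for unequal and $1/3$ for equal spins. The old $\Psi_y$ are unchanged, and $\Psi_{y'}=-\Psi_y/3$.

For either system let $Z_0(z)$ and $Z_1(z)$ be the parts of the partition function with $\eta_o=0$ and $\eta_o=1$, and let $\rho=Z_1/Z_0$. Then $\rho(1)=1$, and $\rho'(1)$ is the sum of $\Psi_y$ over all sites. The two values of $\rho'(1)$ differ by at least $s^r/6$. As $r$ varies, the functions $\rho$ therefore fail to form a normal family in any neighborhood of 1.

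We conclude by Montel's theorem, as in [21]. In every such neighborhood some $\rho$ takes one of the values $-1,-2,-3$. At that point $Z_0+\lambda Z_1=0$ for some $\lambda\in\{1,\frac12,\frac13\}$. But $Z_0+\lambda Z_1$ is the partition function obtained by adding a one-site unit of weight $\lambda^{\eta_o}$ at the root. ∎

### 5.2 A lattice which is not bipartite

When there are no classes $A$ and $B$, the natural substitute for (2.3) is to require both inequalities of every unit. This is not enough.

We use the following facts about Lorentzian polynomials [17, Section 2]. A homogeneous polynomial of degree $n\ge2$ with nonnegative coefficients is Lorentzian if and only if its support is M-convex and each derivative of order $n-2$ has a Hessian with at most one positive eigenvalue. The class is closed under products, nonnegative linear substitutions, and derivatives in nonnegative directions.

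It is also closed under discarding the terms of degree at least two in one variable. This operation intersects the support with a box, which preserves M-convexity. In each Hessian it lowers a diagonal entry or replaces rows and columns by zeros, which cannot increase the number of positive eigenvalues.

**Theorem 5.2:** *There is a $\mathbb Z^2$-periodic system, with each site in two units and with all matrices $M^+_\alpha(S)$ and $M^-_\alpha(S)$ positive definite at $\beta=1$, which has spontaneous magnetization on a sublattice at $\beta=1$. The conclusion of Theorem 2.1 fails for it.*

*Proof: Step 1: a unit of eight sites.* For $S\subset\{1,\dots,8\}$ let $P(S)=0$ unless $|S|=4$. If $|S|=4$, let $P(S)=p_{jk}$, where $j=|S\cap\{5,6\}|$, $k=|S\cap\{7,8\}|$ and
$$(p_{jk})_{0\le j,k\le2}=\begin{pmatrix}7&5&1\\5&9&5\\1&5&7\end{pmatrix}.$$
This weight is invariant under reversal of all spins. We claim that $\sum_SP(S)x^S$ is Lorentzian.

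Its support, all the sets of size four, is M-convex. The Hessians to be checked have off-diagonal entries $P(T+i+i')$, where $|T|=2$, and zero diagonal. Each is negative on vectors summing to zero within each of the groups $\{1,2,3,4\}$, $\{5,6\}$, $\{7,8\}$. The complementary invariant subspace consists of the vectors constant on each group (with $T$ removed). On it take the group totals as coordinates. For $T$ of type $(j,k)=(0,0),(1,0),(1,1),(2,0)$ the forms are
$$\begin{pmatrix}\frac72&5&5\\5&\frac12&9\\5&9&\frac12\end{pmatrix},\quad\begin{pmatrix}\frac{10}3&1&9\\1&0&5\\9&5&\frac52\end{pmatrix},\quad\begin{pmatrix}\frac{27}4&5&5\\5&0&7\\5&7&0\end{pmatrix},\quad\begin{pmatrix}\frac34&5\\5&\frac72\end{pmatrix},$$
and the other types follow by symmetry. Each has a negative principal minor of order two. The first three have the positive determinants $1139/8$, $25/6$ and $77/4$. So each has exactly one positive eigenvalue, which proves the claim.

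For $0<\epsilon\le1$ define the strictly positive weight
$$w_\epsilon(S)=\sum_TP(T)\,\epsilon^{|S\triangle T|},$$
and take $-\log w_\epsilon$ as the unit energy. To a weight $w$ associate the polynomial
$$F_w=\sum_Sw(S)\,x^S\frac{x_0^{\,n-|S|}}{(n-|S|)!}.$$
With $n=16$, $F_P$ is Lorentzian. For each site $i$ in turn, perform these operations:

1. Apply $\partial_0+\epsilon\partial_i$.
2. Replace $x_i$ by $(1-\epsilon^2)x_i$.
3. Replace $x_0$ by $x_0+\epsilon x_i$, and discard the terms of degree at least two in $x_i$.

Together they lower $n$ by one. They send each pair $(w(S),w(S+i))$ to $(w(S)+\epsilon w(S+i),\ \epsilon w(S)+w(S+i))$. Thus $F_w$ is Lorentzian for $w=w_\epsilon$ and $n=8$.

For $|S|\le6$, the Hessian of $\partial^S\partial_0^{6-|S|}F_w$ has at most one positive eigenvalue, and its $(0,0)$ entry is $w(S)>0$. Its Schur complement, which has entries $-w(S+i)\,M^+(S)_{ij}\,w(S+j)/w(S)$, is therefore negative semidefinite. So $M^+(S)\ge0$, and for $|S|\ge7$ this is trivial.

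Each $\det M^+(S)$ is a rational function of $\epsilon$. It equals 1 at $\epsilon=1$, where $w_\epsilon$ is constant. Hence all $M^+(S)$ are positive definite for all small $\epsilon>0$. By spin reversal so are all $M^-(S)$.

*Step 2: a cluster which aligns four spins.* We also use antiferromagnetic pairs, with weight $\epsilon$ for equal and 1 for unequal spins. Their matrices are positive definite. Join sites 5 and 6 to a common new site by two such pairs, and do the same for 7 and 8. This creates cycles of three units.

At $\epsilon=0$ these pairs force $\eta_5=\eta_6$ and $\eta_7=\eta_8$. Sum over all spins except those at $1,2,3,4$. The resulting weight vanishes when an odd number of the four are up. It is $t_0=7$ when they all agree. For $j=2,3,4$, it is $t_j=p_{20}+p_{02}=2$ when spin 1 agrees only with spin $j$.

Form a chain of $k$ copies, identifying sites 3, 4 of each with sites 1, 2 of the next. The transfer matrix has two $2\times2$ blocks, with eigenvalues $t_0\pm t_2$ and $t_3\pm t_4$. So the four end sites of the chain have the weights
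$$t_0=\tfrac12(9^k+5^k),\qquad t_2=\tfrac12(9^k-5^k),\qquad t_3=t_4=\tfrac12\,4^k.$$
Interchange the labels 2 and 3 of the end sites, and form a chain of $\ell=2^k$ of these chains. In terms of the displayed weights, the blocks now have eigenvalues $(t_0\pm t_3)^\ell$ and $(t_2\pm t_4)^\ell$. As $k\to\infty$,
$$\frac{\ell t_3}{t_0}\le\Big(\frac89\Big)^k\to0,\qquad\ell\Big(1-\frac{t_2+t_4}{t_0}\Big)\ge\frac12\Big(\frac{10}9\Big)^k\to\infty.$$
After division by $t_0^\ell$, the first block therefore tends to the identity and the second to zero.

Given $\delta>0$, fix $k$ large and then $\epsilon>0$ small. We obtain a finite cluster with four free sites. Its normalized effective weight is invariant under spin reversal, equals 1 when the four spins agree, and is at most $\delta$ otherwise.

*Step 3: the Peierls argument.* Put a cluster at each vertex of $\mathbb Z^2$ and identify facing free sites, so that there is one shared spin on each bond. Call a vertex bad if its four spins disagree. A contour is a connected component of bad vertices, diagonal neighbors counting as adjacent.

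Impose plus boundary conditions outside a box, and let $\Gamma$ be a contour. In each component of its complement, the vertices bordering $\Gamma$ are not bad and form a nearest-neighbor connected set, so they carry a common sign. Reverse the spins in the components where this sign is minus, and set the spins between vertices of $\Gamma$ to plus. This removes $\Gamma$, preserves the weights of all other vertices, and is at most $16^{|\Gamma|}$ to one. So $\Gamma$ has probability at most $(16\delta)^{|\Gamma|}$.

A minus spin must be touched or surrounded by a contour, and the number of such contours grows at most exponentially with their size. For small $\delta$, every bond spin thus has mean at least $1/2$, uniformly in the box. The pressure, which is an even function of a field acting on the bond spins, is then not differentiable at zero. A wedge as in Theorem 2.1 would make it analytic. ∎

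**Remark 5.3:** The units in Theorem 5.2 are shown to satisfy (2.3) at one temperature only. We do not know whether convex units, which satisfy it at all temperatures, can produce a phase transition on a lattice which is not bipartite. By [6] they cannot if they are symmetric.

## References

[1] C. N. Yang and T. D. Lee, Statistical theory of equations of state and phase transitions I. *Phys. Rev.* **87**, 404–409 (1952).

[2] T. D. Lee and C. N. Yang, Statistical theory of equations of state and phase transitions II. *Phys. Rev.* **87**, 410–419 (1952).

[3] O. J. Heilmann and E. H. Lieb, Theory of monomer-dimer systems. *Commun. Math. Phys.* **25**, 190–232 (1972).

[4] J. L. Lebowitz, D. Ruelle, and E. R. Speer, Location of the Lee-Yang zeros and absence of phase transitions in some Ising spin systems. *J. Math. Phys.* **53**, 095211 (2012).

[5] D. G. Wagner, Weighted enumeration of spanning subgraphs with degree constraints. *J. Combin. Theory B* **99**, 347–357 (2009).

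[6] S. Shao and K. Shi, Coupling independence implies zero-freeness. arXiv:2610.12456.

[7] Z. Chen and Y. Gu, Fast sampling of $b$-matchings and $b$-edge covers. arXiv:2304.14289.

[8] K. Murota, *Discrete Convex Analysis*. SIAM, Philadelphia, 2003.

[9] A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity. *J. Funct. Anal.* **232**, 222–258 (2006).

[10] X. Chen and K. Liu, An FPRAS for counting common bases of two matroids. arXiv:2610.06724.

[11] D. W. Stroock and B. Zegarlinski, The logarithmic Sobolev inequality for discrete spin systems on a lattice. *Commun. Math. Phys.* **149**, 175–193 (1992).

[12] R. L. Dobrushin and S. B. Shlosman, Completely analytical interactions: constructive description. *J. Stat. Phys.* **46**, 983–1014 (1987).

[13] Yu. Kondratiev, T. Kuna, and N. Ohlerich, Spectral gap for Glauber type dynamics for a special class of potentials. *Electron. J. Probab.* **18** (2013).

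[14] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, and L. Schiller, Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009.

[15] H. Reijnierse, A. van Gellekom, and J. A. M. Potters, Verifying gross substitutability. *Econ. Theory* **20**, 767–776 (2002).

[16] S. Fujishige and Z. Yang, A note on Kelso and Crawford's gross substitutes condition. *Math. Oper. Res.* **28**, 463–469 (2003).

[17] P. Brändén and J. Huh, Lorentzian polynomials. *Ann. Math.* **192**, 821–891 (2020).

[18] F. Gul and E. Stacchetti, Walrasian equilibrium with gross substitutes. *J. Econ. Theory* **87**, 95–124 (1999).

[19] Ya. G. Sinai, *Theory of Phase Transitions: Rigorous Results*. Pergamon Press, 1982.

[20] P. D. Seymour and D. J. A. Welsh, Combinatorial applications of an inequality from statistical mechanics. *Math. Proc. Camb. Phil. Soc.* **77**, 485–495 (1975).

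[21] H. Peters and G. Regts, On a conjecture of Sokal concerning roots of the independence polynomial. *Michigan Math. J.* **68**, 33–55 (2019).
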